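# A Short Proof of the One-Bit Gap for the Gaussian Cognitive Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rini, Tuninetti and Devroye proved that the capacity region of every Gaussian cognitive interference channel is within one bit/s/Hz, and within a factor two, of an explicit outer bound. We give a short, self-contained proof of this theorem. Three single-user codes replace joint binning and joint decoding, and one explicit power allocation makes the primary rate equal to its outer bound. The whole loss falls on the cognitive user, who sees less than one unit of extra noise power. This loss does not depend on the cross gain at the cognitive receiver and never exceeds the original one. The same coding lemma also gives achievability in the two exact capacity theorems of that paper, for the "primary decodes cognitive" regime and for the S-channel, and we reprove both in full.

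## I. Introduction

The *cognitive interference channel* [2] has two transmitter-receiver pairs. The *primary* transmitter knows only its own message, while the *cognitive* transmitter knows both messages in advance. For Gaussian noise, the main general theorem of Rini, Tuninetti and Devroye [1, Th. VI.1 and VI.3] approximates the capacity region for all gains and powers. Our purpose is to show that this theorem needs only point-to-point coding.

### A. Past work

**Capacity results.** Capacity in "weak interference" was found in [3], [4]. The "primary decodes cognitive" regime and two ranges of the S-channel were settled in [1]. Related S-channel results appear in [8], [9].

**Outer bounds.** The gap is measured against the bound of [3], [4] in weak interference and the bound of [5] in strong interference. Section III is a condensed form of these standard converses, with the entropy power step of Bergmans [15].

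**Constant gap results.** The proof in [1], [6] starts from a general inner bound with eleven rate constraints, established in a companion paper. It extracts a scheme with Marton-type joint binning, lets two auxiliary variables imitate the channel outputs, and optimizes the correlation of their test noises. Rini and Huppert [7] obtained the same gap by having the primary receiver decode the cognitive message. Their proof also rests on a multi-user region built from superposition, binning and joint decoding. These are the simplest earlier proofs known to us.

**Achievable rate regions.** The closest earlier scheme is due to Jiang, Marić, Goldsmith, Shamai and Cui [8, Sec. IV-A]. For the S-channel, the rates in our Theorem IV.3 are those of their region $\mathcal G_a$ with $\beta=0$, which they derive from a Marton-type bound and evaluate numerically. We observe that the same rates are achievable for every cross gain, and that a closed-form power allocation turns them into the one-bit theorem. Placing a private signal below the noise floor of the other receiver is the idea of Etkin, Tse and Wang [10]. It was applied to a cognitive relay in [11].

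**Dirty paper coding.** Our building block is Costa's theorem [12], which we prove in the form needed. The argument combines the scaling step of Erez, Shamai and Zamir [13] with Poisson codebooks. Li and Anantharam [14] used Poisson codebooks for channels with state.

### B. Contributions

A) **We reduce the one-bit theorem to one identity.** The scheme uses an ordinary code and two dirty paper codes, each decoded on its own. The gap follows from (8), with no multi-user coding theorem and no optimization.

B) **We sharpen the gap.** The primary user loses nothing. The loss of the cognitive user is at most that in [1] and vanishes at the boundary of the weak interference regime.

C) **We reprove the two exact capacity theorems of [1].** Successive decoding replaces joint decoding. In the S-channel converse, Stam's inequality replaces the broadcast channel capacity theorem and the extremal inequality of [19].

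### C. Organization

Section II gives the model. Sections III and IV prove the outer and inner bounds. Section V states the exact capacity results, which are proved in the Appendices. Section VI proves the main theorem from Sections III and IV alone, and Section VII concludes.

## II. Gaussian channel model and known results

### A. Notation

- Logarithms are in base 2, $\mathcal C(x)=\log(1+x)$, and $[x]^+=\max\{x,0\}$.
- The block length is $N$. Inputs, outputs and noises are vectors in $\mathbb C^N$.
- $B(p)=\{v\in\mathbb C^N:\|v\|^2\le Np\}$, so that $\operatorname{vol}B(d)/\operatorname{vol}B(p)=(d/p)^N$.

### B. Gaussian CIFC

The Gaussian cognitive interference channel (G-CIFC) in standard form is

$$Y_1=X_1+aX_2+Z_1,\qquad Y_2=bX_1+X_2+Z_2,$$

where $a\in\mathbb C$, $b\ge0$ and $Z_i\sim\mathcal N_{\mathbb C}(0,\mathbf I)$. The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. The inputs $X_1(W_1,W_2)$ and $X_2(W_2)$ satisfy $\mathbb E\|X_i\|^2\le NP_i$.

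Receiver $i$ must recover $W_i$ with vanishing error probability. The capacity region $\boldsymbol C$ is the closure of the set of achievable pairs, and it is convex by time sharing. It does not depend on the correlation of $Z_1$ and $Z_2$, so we take them independent except in Appendix B.

For $x\in[0,P_1]$, which is $\alpha P_1$ in the notation of [1], define

$$h_1=\sqrt{P_1-x}+a\sqrt{P_2},\qquad h_2=b\sqrt{P_1-x}+\sqrt{P_2},$$

$$S(x)=h_2^2+b^2x=b^2P_1+P_2+2b\sqrt{(P_1-x)P_2},$$

$$F(x)=\mathcal C(S(x))-\mathcal C(\beta x),\qquad \beta=\min\{1,b^2\}.$$

Both $S$ and $F$ are continuous, nonnegative and nonincreasing. Let

$$\mathcal O=\bigcup_{0\le x\le P_1}[0,\mathcal C(x)]\times[0,F(x)].\tag{1}$$

### C. Known results

For $b\le1$, the region $\mathcal O$ is the weak interference region of [1, Th. II.1]. For $b>1$ it is the strong interference bound of [1, Th. II.2], namely the union over $y\in[0,P_1]$ of

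$$R_1\le\mathcal C(y),\qquad R_1+R_2\le\mathcal C(S(y)).$$

Indeed, each rectangle in (1) satisfies these inequalities with $y=x$. Conversely, if they hold, choose $x\le y$ with $\mathcal C(x)=R_1$. Then $R_2\le\mathcal C(S(y))-\mathcal C(x)\le F(x)$.

Besides Fano's inequality and data processing, the main proof uses two textbook facts about a random vector $A$ in $\mathbb C^N$.

- **Maximum entropy.** $h(A)\le N\log(\pi e\,\mathbb E\|A\|^2/N)$.
- **Conditional entropy power inequality (EPI)** [15]. If $Z$ is Gaussian and independent of $(A,W)$, then $2^{h(A+Z|W)/N}\ge2^{h(A|W)/N}+2^{h(Z)/N}$. The main proof needs this only for $b<1$.

## III. Outer bound

**Theorem III.1. Outer bound of [3]–[5].** *For every G-CIFC, $\boldsymbol C\subseteq\mathcal O$.*

*Proof:* Given a code, define $x\ge0$ by $I(W_1;Y_1|W_2)=N\mathcal C(x)$. Equivalently,

$$h(X_1+Z_1|W_2)=N\log\pi e(1+x).$$

Let $M=\mathbb E[X_1|W_2]$ and $v=\mathbb E\|X_1-M\|^2/N$. Maximum entropy applied to $X_1-M+Z_1$ gives $x\le v\le P_1$. Since $X_1-M$ is orthogonal to every function of $W_2$, we have $\mathbb E\|M\|^2\le N(P_1-v)$ and

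$$\tfrac1N\mathbb E\|Y_2\|^2=1+b^2v+\tfrac1N\mathbb E\|bM+X_2\|^2\le1+S(v)\le1+S(x).\tag{2}$$

We also have

$$h(Y_2|W_2)=h(bX_1+Z_2|W_2)\ge N\log\pi e(1+\beta x).\tag{3}$$

For $b\ge1$, this is the data processing inequality $I(X_1;bX_1+Z_2|W_2)\ge I(X_1;X_1+Z_1|W_2)$. For $b<1$, it is the EPI applied to $b(X_1+Z_1)$ plus independent Gaussian noise of variance $1-b^2$.

By (2) and (3), $I(W_2;Y_2)\le NF(x)$. Fano's inequality gives $R_1\le\mathcal C(x)+o(1)$ and $R_2\le F(x)+o(1)$. The claim follows because $\mathcal O$ is compact. ∎

## IV. Inner bound

### A. A single-user code

*Motivation: Obtain a dirty paper code whose output is exactly independent of the interference, so that several such codes can be added.*

A *layer* of power $p>0$ and rate $R$ is defined as follows.

- **Codebook.** Each of the $\lceil2^{NR}\rceil$ messages has its own independent Poisson point process in $\mathbb C^N$, of constant intensity $N/\operatorname{vol}B(p)$.
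- **Encoder.** Given a message and a *center* $s$, choose $U$ uniformly among the points of that message in $s+B(p)$. If there is none, choose $U$ uniformly in $s+B(p)$. The output is $V=U-s$.

A *layered scheme* encodes finitely many layers in a fixed order, with independent codebooks and random seeds. Each center is a fixed linear combination of earlier outputs, and each channel input is a fixed linear combination of outputs. Layers of power zero are omitted.

A *signal* is a fixed linear combination $\sum c_kA_k$ of the layer outputs and the two noises. Its *power* is $\sum|c_k|^2p_k$, where $p_k$ is the power of the layer, or 1 for a noise.

**Lemma IV.1. Decoding one layer.** *In a layered scheme:*

*(a) For every signal $A$, $\|A\|^2/N$ converges in probability to the power of $A$.*

*(b) Suppose that a layer has power $p$ and chosen point $U$, and that a receiver knows a signal $\widehat U$ for which $U-\widehat U$ has power $d$. If $R<\log(p/d)$, the receiver can recover $U$ and its message with vanishing error probability.*

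*Proof:* Fix a layer. Condition on the messages, the noises, and the codebooks and seeds of all other layers. This fixes $s$. Generate the points of the transmitted message in $s+B(p)$ as the first $K$ terms of an i.i.d. uniform sequence $U_1,U_2,\dots$, where $K$ is an independent Poisson variable of mean $N$. By symmetry we may take $U=U_1$, also when $K=0$.

Thus $V$ is uniform on $B(p)$ and independent of the noises and the earlier outputs. It follows that all outputs and noises are independent and isotropic. For each of them $\|A_k\|^2/N\to p_k$ in probability, and $\mathbb E|\langle A_j,A_k\rangle/N|^2\le p_jp_k/N$ for $j\ne k$. This proves (a).

The decoder looks for a unique codebook point in $\widehat U+B(d+\epsilon)$. Condition further on $U$. This fixes $\widehat U$, since later layers depend on the present codebook only through $V$. The points other than $U$ have mean density at most $N/\operatorname{vol}B(p)$ per message, because $\mathbb E[K-1]^+\le N$. The error probability is therefore at most

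$$e^{-N}+\mathbb P\big[\|U-\widehat U\|^2>N(d+\epsilon)\big]+N\lceil2^{NR}\rceil\Big(\frac{d+\epsilon}{p}\Big)^N.$$

For small $\epsilon>0$, all three terms tend to zero. ∎

**Corollary IV.2. Dirty paper coding [12].** *Suppose that a receiver knows $Y=gV+T+Z$. Here $V$ is the output of a layer of power $p$, $T$ is a linear combination of earlier outputs, and $Z$ is a signal of power $\sigma^2>0$ that does not involve $V$. With a suitable center, which is $0$ if $T=0$, the layer can be decoded at any rate below $\mathcal C(|g|^2p/\sigma^2)$.*

*Proof:* We may assume $g\neq0$ and, after dividing by $g$, that $g=1$. Take $\lambda=p/(p+\sigma^2)$, $s=\lambda T$ and $\widehat U=\lambda Y$. Then $U-\widehat U=(1-\lambda)V-\lambda Z$ has power $p\sigma^2/(p+\sigma^2)$. ∎

A layered scheme whose inputs have powers $P_1,P_2$ yields an admissible code in the usual way. Multiply all layer powers by $1-\delta$, and replace any input with $\|X_i\|^2>NP_i$ by zero. By (a), this replacement has vanishing probability. A union bound covers the finitely many decoding steps, so some realization of the codebooks and seeds has vanishing error probability. The rate thresholds are continuous in $\delta$, and we let $\delta\to0$.

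### B. Achievable scheme with three layers

*Motivation: Send part of the primary message over the cross link, at a power that barely disturbs the cognitive receiver.*

**Theorem IV.3. Three-layer inner bound.** *For $0\le q\le x\le P_1$, the region $\boldsymbol C$ contains the pair*

$$R_1=\mathcal C(x)-\mathcal C(q),\qquad R_2=\mathcal C(S(x))-\mathcal C(b^2x)+\mathcal C(b^2q).\tag{4}$$

*Proof:* Split $W_2$ into two parts $W_2',W_2''$. Encode three layers $V_0,V_1,V_2$ in this order, with the messages and powers in the table below, and send

$$X_2=\sqrt{P_2}\,V_0,\qquad X_1=\sqrt{P_1-x}\,V_0+V_1+V_2.$$

Input $X_i$ has power $P_i$, and $X_2$ depends only on $W_2$. The receivers observe

$$Y_1=h_1V_0+V_1+V_2+Z_1,\qquad Y_2=h_2V_0+bV_1+bV_2+Z_2.$$

Apply Corollary IV.2 to each row.

| Layer | Message | Power | Receiver | Pre-coded part $T$ | Noise $Z$ | Rate |
|---|---|---|---|---|---|---|
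| $V_0$ | $W_2'$ | $1$ | 2 | $0$ | $bV_1+bV_2+Z_2$ | $\mathcal C\big(\frac{h_2^2}{1+b^2x}\big)$ |
| $V_1$ | $W_1$ | $x-q$ | 1 | $h_1V_0$ | $V_2+Z_1$ | $\mathcal C\big(\frac{x-q}{1+q}\big)$ |
| $V_2$ | $W_2''$ | $q$ | 2 | $h_2V_0+bV_1$ | $Z_2$ | $\mathcal C(b^2q)$ |

The second rate is $R_1$, and the other two add up to $R_2$. ∎

For $b\le1$, the choice $q=0$ gives $(\mathcal C(x),F(x))$. Hence $\boldsymbol C=\mathcal O$ in that regime, as found in [3], [4].

## V. Exact capacity results

The following are Theorems V.1 and V.3 of [1], with the regions written out. They are not used in Section VI.

**Theorem V.1. The "primary decodes cognitive" regime.** *If $b>1$ and*

$$(1+P_1)P_2|1-ab|^2\ge(b^2-1)(1+P_1+|a|^2P_2),\tag{5a}$$

$$P_2|1-ab|^2\ge(b^2-1)\big(1+P_1+|a|^2P_2+2\operatorname{Re}\{a\}\sqrt{P_1P_2}\big),\tag{5b}$$

*then $\boldsymbol C=\mathcal O$.*

*Proof:* See Appendix A. ∎

**Theorem V.2. The S-channel.** *Let $a=0$. If $b^2\le1+P_2/(1+P_1)$, then $\boldsymbol C=\mathcal O$. If*

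$$b\ge\sqrt{1+P_2+P_1P_2}+\sqrt{P_1P_2},\tag{6}$$

*then $\boldsymbol C$ is the union over $t\in[0,P_1]$ of the regions*

$$R_1\le\mathcal C(P_1)-\mathcal C(t),\qquad R_2\le\mathcal C\big((b\sqrt t+\sqrt{P_2})^2\big).\tag{7}$$

*Proof:* See Appendix B. ∎

## VI. Capacity to within a constant gap

We now prove the main theorem. Set $\Delta=0$ for $b\le1$, and

$$\Delta=\mathcal C\Big(\big(1-b^{-2}\big)\frac{P_1}{1+P_1}\Big)<1\qquad\text{for }b>1.$$

**Theorem VI.1. Additive and multiplicative gap.** *For every G-CIFC we have $\boldsymbol C\subseteq\mathcal O$, and every $(R_1,R_2)\in\mathcal O$ satisfies*

$$([R_1-\Delta]^+,\,R_2)\in\boldsymbol C\qquad\text{and}\qquad(R_1/2,\,R_2/2)\in\boldsymbol C.$$

*In particular, $\mathcal O$ gives the capacity region to within half a bit/s/Hz per real dimension and to within a factor two.*

*Proof:* The inclusion is Theorem III.1.

*Additive gap.* The case $b\le1$ was settled after Theorem IV.3. For $b>1$ and $x\in[0,P_1]$, choose

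$$q=\big(1-b^{-2}\big)\frac{x}{1+x},\qquad\text{so that}\qquad1+b^2q=\frac{1+b^2x}{1+x}.\tag{8}$$

Then $0\le q\le x$, and (4) becomes $(\mathcal C(x)-\mathcal C(q),\,F(x))$. This is the corner of the rectangle in (1), with its first coordinate lowered by $\mathcal C(q)\le\Delta$.

*Multiplicative gap.* As in [1], we use time sharing. Taking $q=0$ and $x\in\{P_1,0\}$ in (4) shows that $(\mathcal C(P_1),0)$ and $(0,F(0))$ lie in $\boldsymbol C$. So does their midpoint. Since $\mathcal O\subseteq[0,\mathcal C(P_1)]\times[0,F(0)]$, this midpoint dominates $(R_1/2,R_2/2)$. ∎

*Remark* VI.2. At the same corner, the loss in [1, eq. (37)] is $\mathcal C(w/(1+w))$ with $w=x+|h_1|^2\ge x$. It is therefore never smaller than $\mathcal C(q)$. For the example $P_1=P_2=6$, $b=\sqrt2$, $a=\sqrt{0.3}$ of [1], the loss at $x=P_1$ falls from about $0.92$ bits to about $0.51$ bits.

## VII. Conclusion and future work

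The one-bit gap has a direct explanation. Treating the cognitive signal as noise costs the primary user $\mathcal C(b^2x)-\mathcal C(x)$ relative to the outer bound. A dirty paper layer of power below one, sent over the strong cross link, returns exactly this amount. That layer less than doubles the noise at the cognitive receiver. The scheme makes no use of the value of $a$, and it would be interesting to see how far the gap falls when it is combined with the successive decoder of Appendix A.

## Appendix A
## Proof of Theorem V.1

We must achieve $(\mathcal C(x),F(x))$. The case $x=0$ follows from (4), so let $x>0$ and $\lambda=x/(1+x)$. Note that (5) forces $P_2>0$, and hence $h_2>0$.

Use the scheme of Theorem IV.3 with $q=0$, but write $V_0=V'+V''$. Here $V',V''$ are layers with center $0$ and powers $1-\tau,\tau$, each carrying part of $W_2$. This is the rate-splitting device of Rimoldi and Urbanke [16]. The chosen point of the cognitive layer is $U=V_1+\lambda h_1V_0$, and receiver 1 decodes it at any rate below $\mathcal C(x)$.

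Receiver 2 decodes $V'$, then $U$, then $V''$. At each step it applies Lemma IV.1 with the best linear estimate from $Y_2$ and the points already decoded. The error powers equal the conditional variances in the scalar model where $V',V'',V_1,Z_2$ are independent proper Gaussians with the given powers. In that model, the three rate thresholds add up to

$$h(V',V_1,V'')-h(V',U,V''|Y_2)=I(V',V_1,V'';Y_2)=\mathcal C(S(x)),$$

because replacing $V_1$ by $U$ is a change of variables with determinant one. A layer of power zero is omitted here as well.

The middle threshold is $\log(x/d(\tau))$, where a $2\times2$ determinant gives

$$d(\tau)=\operatorname{Var}[U|Y_2,V']=\frac{x+\tau\big(\lambda^2|h_1|^2+x|h_2-b\lambda h_1|^2\big)}{1+b^2x+\tau h_2^2}.$$

It suffices to find $\tau\in[0,1]$ with $d(\tau)=\lambda$. The middle threshold is then $\mathcal C(x)$, and the other two add up to $F(x)$.

We have $d(0)=x/(1+b^2x)\le\lambda$. For $\tau=1$, the identities

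$$(1+x)|h_2-b\lambda h_1|^2=h_2^2+x|h_2-bh_1|^2-\lambda b^2|h_1|^2,\qquad h_2-bh_1=(1-ab)\sqrt{P_2}$$

give $(1+S(x))(d(1)-\lambda)=\lambda^2Q$, where

$$Q=(1+x)P_2|1-ab|^2-(b^2-1)(1+x+|h_1|^2).$$

As observed in [1], $Q$ is a concave polynomial in $\sqrt{P_1-x}$, of degree at most two. Conditions (5a) and (5b) say that it is nonnegative at the two endpoints. Thus $d(1)\ge\lambda$, and the intermediate value theorem supplies $\tau$. ∎

## Appendix B
## Proof of Theorem V.2

The first claim follows from Theorem IV.3 when $b\le1$, and from Theorem V.1 with $a=0$ when $b>1$. Now assume (6), which is equivalent to

$$b^2\ge1+P_2+2b\sqrt{P_1P_2}.\tag{9}$$

Write $G=(b\sqrt t+\sqrt{P_2})^2$.

*Achievability.* Take layers $V_0,V_1$ with center $0$ and powers $1,P_1-t$, carrying $W_2,W_1$ respectively. Send $X_2=\sqrt{P_2}V_0$ and $X_1=\sqrt t\,V_0+V_1$. Receiver 1 decodes $V_1$ at rates below $\mathcal C(P_1)-\mathcal C(t)$. Receiver 2 can do so too, since (9) gives $b^2(1+t)\ge1+G$. It then subtracts $bV_1$ and decodes $V_0$ at rates below $\mathcal C(G)$.

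*Converse.* Given a code, define $t\in[0,P_1]$ by $h(Y_1|W_1)=N\log\pi e(1+t)$. Then $I(W_1;Y_1)\le N(\mathcal C(P_1)-\mathcal C(t))$. By Fano's inequality and compactness, it remains to show that $I(W_2;Y_2|W_1)\le N\mathcal C(G)$, that is,

$$h(Y_2|W_1)\le N\log\pi e(1+G).\tag{10}$$

If $P_2=0$, then $bY_1$ is distributed as $Y_2$ plus independent Gaussian noise of variance $b^2-1$, and (10) follows from the EPI. So let $P_2>0$, and put

$$\kappa=\sqrt{t/G}\le1/b<1,\qquad c=b-\kappa>0.$$

By (9), $c\ge b-1/b\ge\sqrt{tP_2}$. Following Sato [18], correlate the noises as $Z_2=\kappa Z_1+\sqrt{1-\kappa^2}Z_0$, with $Z_0$ an independent standard noise. Then

$$bY_1-Y_2=A-\sqrt{1-\kappa^2}Z_0,\qquad A=cZ_1-X_2.$$

We use Stam's inequality [17]: for a smooth density on $\mathbb R^n$, entropy power times Fisher information is at least $n$. (For other broadcast converses based on Fisher information, see [20].) If $Z\sim\mathcal N_{\mathbb C}(0,\mathbf I)$ is independent of $X$, the score of $X+Z$ in real coordinates is $-2\mathbb E[Z|X+Z]$, so the inequality reads

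$$\tfrac1N\mathbb E\big\|\mathbb E[Z|X+Z]\big\|^2\ge\pi e\,2^{-h(X+Z)/N}.$$

Apply it for each value of $W_1$ and use Jensen's inequality. The vector $\rho=\mathbb E[Z_1|Y_1,W_1]$ then satisfies $\mathbb E\|\rho\|^2/N\ge1/(1+t)$.

Measure lengths and angles with the inner product $\operatorname{Re}\mathbb E\langle\cdot,\cdot\rangle/N$.

- Since $\rho$ is an orthogonal projection of the unit vector $Z_1$, the angle between them is at most $\theta=\arctan\sqrt t$.
- Since $X_2$ is orthogonal to $Z_1$, the angle between $A$ and $Z_1$ is at most $\phi=\arctan(\sqrt{P_2}/c)$.
- Since $c\ge\sqrt{tP_2}$, we have $\theta+\phi\le\pi/2$.

By the triangle inequality for angles, the distance from $A$ to the line spanned by $\rho$ is at most

$$\sqrt{c^2+P_2}\,\sin(\theta+\phi)=\frac{c\sqrt t+\sqrt{P_2}}{\sqrt{1+t}}=(1-\kappa^2)\sqrt{\frac G{1+t}}.$$

Now $Z_0$ is independent of $(A,\rho)$. Hence $bY_1$ minus a suitable multiple of $\rho$ estimates $Y_2$ with mean square error per symbol at most

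$$D=(1-\kappa^2)^2\frac G{1+t}+1-\kappa^2=(1-\kappa^2)\frac{1+G}{1+t}.$$

Therefore $h(Y_2|Y_1,W_1)\le N\log\pi eD$. Conditioning also on $W_2$ gives $h(Y_1|Y_2,W_1)\ge h(Z_1|Z_2)=N\log\pi e(1-\kappa^2)$. Substituting both bounds into

$$h(Y_2|W_1)=h(Y_1|W_1)+h(Y_2|Y_1,W_1)-h(Y_1|Y_2,W_1)$$

proves (10). ∎
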